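# Disconnected border basis schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert scheme of points of affine space is covered by border basis schemes, one for each finite standard set. It has been an open question since the work of Kreuzer–Robbiano and Lederer whether these charts are connected. We show that they need not be. In sixteen or more variables they can be disconnected over every field of characteristic zero, even for strongly stable monomial ideals. The number of their geometric connected components is unbounded.

## 1. Introduction

Let $\Delta\subset\mathbb N^n$ be a finite *standard set*, that is, a finite set of monomials closed under division. Let $I_\Delta$ be the ideal spanned by the remaining monomials of the polynomial ring $S$. The *border basis scheme* $H^\Delta$ is the affine open subscheme of $\operatorname{Hilb}^{|\Delta|}(\mathbb A^n)$ parametrizing the ideals $I$ for which $\Delta$ is a basis of $S/I$. It is defined over $\mathbb Z$.

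Lederer [Le] proved that, for each term order, the Gröbner stratum of $\Delta$ is a closed subscheme of $H^\Delta$, connected over any connected base. He left open whether $H^\Delta$ itself is connected. The same problem appears in [KR1] and in [Ro1, Question 2]. Robbiano's survey of July 2026 still lists it as open [Ro2, §2.2].

**Previous results.** The known results are positive. Over a field, $H^\Delta$ is connected in the following cases.

* A positive weight separates $\Delta$ weakly from its complement. These are the sets with "maxdeg border" of Kreuzer–Robbiano [KR1], [KR2, Remark 7.3]; see also Lederer's criterion for weak corner cuts [Le, §11].
* The Hilbert scheme is irreducible. This holds, for example, for $n\le2$ [Fo], and for $|\Delta|\le7$ in characteristic zero [CEVV].

Disconnected *multigraded* Hilbert schemes are known [Sa], [Ci]. They do not settle the question, since $H^\Delta$ also contains inhomogeneous ideals.

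**New results.** We answer the question in the negative.

**Theorem A.** *For every $n\ge16$ and $N\ge2$ there are a finite standard set $\Delta\subset\mathbb N^n$, with $I_\Delta$ strongly stable, and an integer $N_0\geq1$ such that:*

1. *Over $\mathbb C$, at least $N$ connected components of $H^\Delta$ consist entirely of nonsmoothable schemes, each supported at one point.*
2. *$H^\Delta$ is disconnected over every nonzero $\mathbb Z[1/N_0]$-algebra, in particular over every field of characteristic zero.*
3. *$H^\Delta$ has at least $N$ connected components over every algebraically closed field in which $N_0\ne0$.*

In particular, some $\Delta$-border basis cannot be joined to $I_\Delta$ by any connected flat family of $\Delta$-border bases. Thus the families sought in [KR1] do not always exist. Our sets $\Delta$ are very large and are not given explicitly. We do not settle the cases $3\le n\le15$, or any prescribed positive characteristic.

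Call a homogeneous ideal $I\subset S$ of finite colength *rigid in degrees $\le0$* if every homomorphism $I\to S/I$ of degree $j\le0$ is induced by a derivation of $S$ of degree $j$. The main ingredient is the following theorem.

**Theorem B.** *Let $V=\mathbb C^4\otimes\mathbb C^4$, and let $P$ be a nonempty finite set of $\overline{\mathbb Q}$-points of the Segre variety in $\mathbb P(V)$. For all large $m$ there is an ideal of $\operatorname{Sym}V$, rigid in degrees $\le0$, whose lowest nonzero graded piece is spanned by the powers $p^m$, $p\in P$.*

A rigid ideal whose $\mathrm{GL}_n$-orbit meets $H^\Delta$ in a closed set gives a connected component (§2). We find a monomial basis that prevents a general point set $P$ from degenerating (§3). We prove Theorem B in §§4–5 and combine these facts in §6.

The use of negative tangent vectors in §2 goes back to Iarrobino–Emsalem [IE] and Jelisiejew [Je1]. Adding generators to an ideal to remove such vectors is an idea of [Je2]. We also use the duality between powers of linear forms and fat points [EI], and von Staudt's constructions, as in Mnëv's and Vakil's universality theorems [Va].

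We work over $\mathbb C$ until the end of §6.

## 2. A criterion for a connected component

**Proposition 1.** *Let $|\Delta|>1$ and let $[I]\in H^\Delta$ be rigid in degrees $\le0$. Suppose that $\Gamma=\mathrm{GL}_n\cdot[I]\cap H^\Delta$ is closed in $H^\Delta$. Then the connected component of $[I]$ consists of nonsmoothable schemes supported at one point. Its homogeneous ideals are exactly the points of $\Gamma$.*

*Proof.* The coordinate ring of $H=H^\Delta$ is generated by the functions $a_{\alpha\beta}$ defined by $x^\alpha\equiv\sum_{\beta\in\Delta}a_{\alpha\beta}x^\beta$. Scaling the variables grades this ring by $\deg a_{\alpha\beta}=|\beta|-|\alpha|$.

Let $H^+$ be cut out by the functions of negative degree, and $H^0$ by those of nonzero degree. Then $H^0$ parametrizes the homogeneous ideals. The points of $H^+$ are supported at the origin, and taking the limit under scaling gives a retraction $\pi:H^+\to H^0$.

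Translations preserve the span of $\Delta$, so they act on $H$. Hence $H\cong\mathbb A^n\times H'$, where $H'\supset H^+$ is defined by the vanishing of the traces of the variables.

Let $[I']\in\Gamma$. The tangent space of $H$ at $[I']$ is $\operatorname{Hom}(I',S/I')$. By rigidity its degree zero part, which is the tangent space of $H^0$, equals the tangent space of the smooth irreducible variety $\Gamma$. So $\Gamma$ is open in $H^0$. Consequently $\Gamma^+=\pi^{-1}(\Gamma)$ is connected, closed in $H'$, and open in $H^+$.

By rigidity again, the factor $\mathbb A^n$ accounts for all negative tangent vectors. Let $\mathfrak n$ be the maximal ideal of $[I']$ in $\mathbb C[H']$. Then $\mathfrak n/\mathfrak n^2$ has only nonnegative degrees, and hence so does every $\mathfrak n^i/\mathfrak n^{i+1}$. Functions of negative degree therefore lie in $\bigcap_i\mathfrak n^i$, so they vanish near $[I']$. Thus $H^+=H'$ near $[I']$.

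The interior of $\Gamma^+$ in $H'$ therefore contains $\Gamma$. It is stable under scaling, so it is all of $\Gamma^+$. Hence $\mathbb A^n\times\Gamma^+$ is a connected component of $H$. It is open and contains no reduced scheme, so none of its points is smoothable. Its intersection with $H^0$ is $\Gamma$. ∎

## 3. Point sets that cannot degenerate

From now on
$$X=Y=\mathbb C^4,\qquad V=X\otimes Y,\qquad S=\operatorname{Sym}V,\qquad T=\operatorname{Sym}V^*.$$
Let $\Sigma=\mathbb P(X)\times\mathbb P(Y)\subset\mathbb P(V)$ be the Segre variety and $\mathfrak p\subset T$ its ideal. We use the same letter for a point and a vector representing it, and for a line and the corresponding two-dimensional subspace. The affine tangent space of $\Sigma$ at $\ell=v\otimes w$ is $V_\ell=X\otimes w+v\otimes Y$.

Let $x_0,\dots,x_{15}$ be a basis of $V$, with dual coordinates $t_0,\dots,t_{15}$. We use the lexicographic orders with $x_0>x_1>\cdots$ and $t_0>t_1>\cdots$. Call the basis *admissible* if $t_0,t_1,t_2$ is a regular sequence on $T/\mathfrak p$. A general basis is admissible, because $T/\mathfrak p$ is Cohen–Macaulay of dimension $7$.

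**Lemma 2.** *In an admissible basis, the smallest monomial of a nonzero form $G\in\mathfrak p$ has degree at least two in $t_3,\dots,t_{15}$.*

*Proof.* Otherwise
$$G=t_0^a\Bigl(t_1^b\bigl(t_2^c(G_3+t_2G_2)+t_1G_1\bigr)+t_0G_0\Bigr),$$
where $G_3\in\mathbb C[t_3,\dots,t_{15}]$ is nonzero of degree at most one. Regularity gives $G_3\in\mathfrak p+(t_0,t_1,t_2)$. This is impossible, since $\mathfrak p$ contains no linear form. ∎

Put $\rho=\dim T_{50}$ and $r=3\rho$, and define
$$\Lambda=\{t_1^i: i<r-2015\}\ \cup\ \{t_1^it_2^j: j\ge1,\ i+j\le52\}\ \cup\ \{t_1^it_a: i\le48,\ 3\le a\le15\}.$$
The last two sets have $1378$ and $637$ elements, so $|\Lambda|=r$. Note that $t_1^{2\rho+48}\in\Lambda$.

For $m>r$ let
$$\Lambda_m=\{x_0^{m-|\alpha|}x^\alpha:t^\alpha\in\Lambda\}\subset S_m.$$
This set is *strongly stable*: it is closed under replacing a factor $x_b$ by $x_a$ with $a<b$.

**Lemma 3.** *There is a dense open set $\Omega\subset\Sigma^r$ such that every $P\in\Omega$ has the following properties.*

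* **(G1)** *For any linearly independent $h_0,h_1\in V^*$ there is a subset $P'\subset P$, with $|P\setminus P'|\le48$, on which $h_0$ has no zero and the functions $(h_1/h_0)^i$, $i<r$, span $\mathbb C^{P'}$.*
* **(G2)** *For any linearly independent $h_0,h_1,h_2\in V^*$ the same holds for the functions $(h_1/h_0)^i(h_2/h_0)^j$ with $i<\rho$ and $j<3$.*
* **(G3)** *Every form of degree $50$ singular at all points of $P$ is singular along $\Sigma$.*
* **(G4)** *In a general basis, $t_0$ has no zero on $P$, and $\Lambda$ is a basis of $\mathbb C^P$ in the chart $t_0=1$.*

*Proof.* We first show that three linearly independent forms $h_0,h_1,h_2$ are algebraically independent modulo $\mathfrak p$. Suppose the bilinear map $h:X\times Y\to\mathbb C^3$ is not dominant. The closure of its image is then an irreducible cone of dimension at most two that spans $\mathbb C^3$, so it contains no plane. Hence all maps $h(v,\cdot)$ and $h(\cdot,w)$ have rank at most one. The point $[h(v,w)]\in\mathbb P^2$ is then independent of both $v$ and $w$, a contradiction.

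For (G2), fix $h$. The $r$ forms $h_0^{\rho+2-i-j}h_1^ih_2^j$ are linearly independent on $\Sigma$. Consider their evaluation matrix, with one row for each point of $P$. If its rank is less than $r-48$, then $49$ rows each lie in the span of the preceding rows. Each such condition confines the corresponding point to a proper closed subset of $\Sigma$. So these tuples have codimension at least $49$.

Since $h$ varies in a space of dimension $48$, a general $P$ gives rank at least $r-48$ for all $h$. Let $P'$ index a maximal independent set of rows. All our forms are divisible by $h_0$, so $h_0$ has no zero on $P'$. This proves (G2). The same argument with the forms $h_0^{r-i}h_1^i$ proves (G1).

For (G3), choose the points successively. Each general point shrinks the space of forms singular at the chosen points, until all remaining forms are singular along $\Sigma$. This takes at most $\rho$ steps.

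For (G4), fix an admissible basis. By Lemma 2, $\Lambda$ is linearly independent on $\Sigma\cap\{t_0=1\}$, and hence on a general $P$. For fixed $P$ this is an open condition on the basis. ∎

Let $\mathcal O=\mathbb C[[s]]$ and $K=\mathbb C((s))$.

**Proposition 4.** *Let $P\in\Omega$, $m>r$ and $g\in\mathrm{GL}_{16}(K)$. Suppose that the $K$-span of the forms $(gp)^m$, $p\in P$, has a basis*
$$x^\alpha-\sum_{x^\beta\notin\Lambda_m}a_{\alpha\beta}x^\beta\qquad(x^\alpha\in\Lambda_m)$$
*with all $a_{\alpha\beta}\in\mathcal O$. Then $g\in K^*\cdot\mathrm{GL}_{16}(\mathcal O)$.*

*Proof.* The coefficient of $x^\beta$ in $(gp)^m$ is $t^\beta(gp)$ times a multinomial coefficient. So the monomials $t^\alpha$ with $x^\alpha\in\Lambda_m$ are independent functions on $gP$, and every monomial of degree $m$ is an $\mathcal O$-linear combination of them on $gP$.

Each of these $t^\alpha$ is divisible by $t_0$. Rescale $gp$ to a primitive vector over $\mathcal O$. Some $t_a^m$ takes a unit value on it, and therefore so does $t_0$. We may thus regard the $gp$ as points of $\mathcal O^{15}$ in the chart $t_0=1$.

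Let $R\subset\mathcal O^P$ be the image of $\mathcal O[t_1,\dots,t_{15}]$ under evaluation at these points. The span of $\Lambda$ in $R$ contains all monomials of degree at most $m$, so it is closed under multiplication by the $t_a$. Hence $\Lambda$ is an $\mathcal O$-basis of $R$.

For $P'\subset P$ with $|P\setminus P'|\le48$, let $R'$ be the image of $R$ in $\mathcal O^{P'}$. It has rank $|P'|$, so the kernel of $R/sR\to R'/sR'$ has dimension at most $48$. We record the consequence:

> $(\dagger)$ There are no $49$ polynomials in the $\mathcal O$-span of $\Lambda$ that are independent modulo $s$ and all map into $sR'$.

Scale $g$ so that it is integral and nonzero modulo $s$. Since $P$ spans $V$ by (G4), some $gp$ is primitive. Thus $h_0=t_0\circ g$ is primitive in $V^*\otimes\mathcal O$. By the theory of elementary divisors, it extends to a basis $h_0,\dots,h_{15}$ such that the lattice spanned by the $t_a\circ g$ has basis
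$$h_0,\ s^{\nu_1}h_1,\ \dots,\ s^{\nu_{15}}h_{15},\qquad 0\le\nu_1\le\dots\le\nu_{15}.$$
Accordingly, the polynomials of degree at most one in $t_1,\dots,t_{15}$ have an $\mathcal O$-basis $1,\tau_1,\dots,\tau_{15}$ with
$$\tau_a(gp)=s^{\nu_a}h_a(p)/h_0(p).$$
We must show that $\nu_{15}=0$. Suppose that $\nu_{15}>0$.

*Case $\nu_1=0$.* Choose $P'$ by applying (G1) to $h_0,h_1$ modulo $s$. Nakayama's lemma gives $R'=\mathcal O^{P'}$. The polynomials $\tau_{15}t_1^i$, $0\le i\le48$, then contradict $(\dagger)$.

*Case $\nu_1>0$.* Choose $P'$ by applying (G2) to $h_0,h_1,h_2$ modulo $s$. Nakayama's lemma gives
$$R'\supset s^\gamma\mathcal O^{P'},\qquad \gamma=(\rho-1)\nu_1+2\nu_2.$$
So a polynomial whose values on $P'$ have order greater than $\gamma$ maps into $sR'$.

If $2\nu_2\le\rho\nu_1$, then $\gamma<2\rho\nu_1$. Choose $\beta_0\in\mathcal O$ such that $y=t_1+\beta_0$ lies in $\sum_{a\ge1}\mathcal O\tau_a$. The polynomials $y^{2\rho+i}$, $0\le i\le48$, contradict $(\dagger)$.

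If $2\nu_2>\rho\nu_1$, then $\gamma<4\nu_2$. Choose $y=\beta_0+\beta_1t_1+\beta_2t_2$ in $\sum_{a\ge2}\mathcal O\tau_a$ with $(\beta_1,\beta_2)$ primitive. The polynomials $y^{4+i}$, $0\le i\le48$, contradict $(\dagger)$. ∎

## 4. Rigid configurations of lines

A *configuration* is a finite set of points and lines. A first-order deformation lifts each point and line to $\mathbb C[\varepsilon]/(\varepsilon^2)$, preserving all incidences.

**Lemma 5.** *Every finite set $\Pi\subset\mathbb P^3(\overline{\mathbb Q})$ is contained in the point set of a configuration $(\mathcal P_0,\mathcal L_0)$ over $\overline{\mathbb Q}$ such that:*

1. *each point lies on at least two lines, each line contains at least two points, and the union of the lines is connected;*
2. *all intersection points of lines belong to $\mathcal P_0$;*
3. *every first-order deformation is induced by $\mathfrak{gl}_4$.*

*Proof.* Choose a rational basis $e_0,\dots,e_3$ such that $\Pi$ misses the plane $e_1e_2e_3$, which we place at infinity. Start with the points $e_a$, $e_a+e_b$ and $e=\sum e_a$. Add the six coordinate lines and the three lines joining $e$ to the points $e_a+e_b$.

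Given a deformation of any configuration containing these, we use $\mathfrak{gl}_4$ to make $e_0,\dots,e_3,e$ constant. The points $e_a+e_b$ are then constant too, since $e$ decomposes uniquely along two opposite coordinate lines. Joins of distinct constant points are constant, as are intersections of distinct constant lines. In particular, we can draw parallels to the axes.

In an affine coordinate plane, let $d_\beta$ be the point at infinity of the line through $(0,1)$ and $(\beta,0)$. The following constructions remain valid for $\alpha,\beta\in\mathbb C[\varepsilon]/(\varepsilon^2)$.

* The line through $(\alpha,1)$ and $d_\beta$ meets the first axis at $(\alpha+\beta,0)$.
* The line through $(\alpha,0)$ and $d_1$ meets the second axis at $(0,\alpha)$.
* The line through $(0,\alpha)$ and $d_\beta$ meets the first axis at $(\alpha\beta,0)$.

Let $\alpha$ be a coordinate of a point of $\Pi$. Write an integer multiple of its minimal polynomial as $f_+-f_-$, where $f_\pm$ have nonnegative integer coefficients. Add the point $\alpha$ on the corresponding axis, together with all points and lines used to construct $f_+(\alpha)$ and $f_-(\alpha)$.

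These two constructions end at the same point. So any lift $\alpha+\varepsilon\dot\alpha$ is a root of $f_+-f_-$. As $\alpha$ is a simple root, $\dot\alpha=0$. All the added objects are therefore constant.

Now construct the points of $\Pi$ using parallels to the axes. Join every point obtained so far to $e_0,\dots,e_3$, and finally add all intersection points. These objects are again constant, and (1) and (2) hold. ∎

Given such a configuration, define a configuration on $\Sigma$ by
$$\mathcal P=\mathcal P_0\times\mathcal P_0,\qquad \mathcal L=\{L_0\times\{p_0\},\ \{p_0\}\times L_0: L_0\in\mathcal L_0,\ p_0\in\mathcal P_0\}.$$
The set $\mathcal P$ can be made to contain any given finite subset of $\Sigma(\overline{\mathbb Q})$. Distinct lines meet only at points of $\mathcal P$, and each point of $\mathcal P$ lies on at least four lines.

**Lemma 6.** *Suppose we are given vectors $\dot p\in V/\mathbb Cp$ for $p\in\mathcal P$ and linear maps $\xi_L:L\to V/L$ for $L\in\mathcal L$. Assume that $\xi_L(\ell)\in V_\ell/L$ for all nonzero $\ell\in L$, and that $\xi_L(p)\equiv\dot p\pmod L$ whenever $p\in L$. Then one element of $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)$ induces all the $\dot p$ and $\xi_L$.*

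*Proof.* These data form a first-order deformation inside $\Sigma$. The normal bundle of $L_0\times\{w\}$ in $\Sigma$ is $\mathcal N_{L_0/\mathbb P^3}\oplus\mathcal O_{L_0}^{\,3}$. So the second component of $\dot p$ is the same at all points of $\mathcal P$ on this line.

By connectedness, the second component of $\dot p$ at $p=(v,w)$ depends only on $w$. Likewise the first component depends only on $v$. Each component defines a deformation of $(\mathcal P_0,\mathcal L_0)$. By Lemma 5 we can subtract an element of $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)$ so that all $\dot p$ vanish. Each line contains two points of $\mathcal P$, so all $\xi_L$ then vanish. ∎

## 5. Rigid ideals generated by powers

Fix $(\mathcal P,\mathcal L)$ as above and a nonempty subset $P\subset\mathcal P$. Let $Z$ be the union of the lines, and put $\kappa=|\mathcal L|+1$. For $\ell\in\Sigma$ set
$$c(\ell)=\begin{cases}0&\ell\notin Z,\\ 1&\ell\in Z\setminus\mathcal P,\\ \kappa&\ell\in\mathcal P\setminus P,\\ \kappa+1&\ell\in P.\end{cases}$$
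Theorem B follows from the next statement, with $m=k-\kappa-1$.

**Theorem 7.** *For all large $k$, the ideal $I=(\ell^{\,k-c(\ell)}:\ell\in\Sigma)\subset S$ is rigid in degrees $\le0$.*

The ideal has finite colength because $\Sigma$ spans $V$.

### 5.1. Duality and conventions

The ring $T$ acts on $S$ by differentiation, written $G\circ f$. This pairs $T_d$ perfectly with $S_d$, and $G\circ\ell^d=d!\,G(\ell)$ for $G\in T_d$. For $u\in V$ we have
$$G\circ(uf)=u\,(G\circ f)+(\partial_uG)\circ f. \tag{1}$$

For a subspace or point $U$, let $\mathfrak i_U\subset T$ be its ideal, and put $F_i(U)=(\mathfrak i_U^{i+1})^\perp$. This is the space of polynomials of degree at most $i$ in variables complementary to $U$. Nonpositive powers of an ideal mean $T$, so $F_i(U)=0$ for $i<0$.

Define ideals, independent of $k$, by
$$\mathfrak a_j=\bigcap_{\ell\in\Sigma}\mathfrak i_\ell^{\,j+c(\ell)+1},\qquad \mathfrak b_j=\bigcap_{\ell\in\Sigma}\mathfrak i_\ell^{\,j+1}.$$
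Put $W_j=\mathfrak a_j^\perp\subset S$ and $I^0=(\ell^k:\ell\in\Sigma)\subset I$. Since $F_i(\ell)_d=\ell^{d-i}S_i$ for $i\le d$, we have
$$I_{k+j}=(W_j)_{k+j},\qquad I^0_{k+j}=(\mathfrak b_j^\perp)_{k+j}.$$
The $W_j$ form an increasing sequence of $T$-modules, and
$$V\cdot W_j\subset W_{j+1},\qquad \mathfrak p\circ W_j\subset W_{j-1},\qquad W_{-\kappa-2}=0.$$

Below, *bounded* means bounded independently of $k$. A point of $\Sigma$, or of a line of $\mathcal L$, is *generic* if it lies on no proper closed subvariety defined over $\overline{\mathbb Q}$. The generic points of each of these varieties are dense and conjugate under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$, which preserves $I$. So a bound on $k$ that works for one of them works for all.

When studying a point $\ell$, we choose bases of $X$ and $Y$ in which $\ell$ is the matrix unit $E_{11}$. We write $z_{ab}$ for the coordinates dual to the matrix units $E_{ab}$. The ideal $\mathfrak p$ is generated by the $2\times2$ minors of $(z_{ab})$.

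**Lemma 8.** *Let $Q\in T$ be a form with $Q(u)\ne0$. If $f$ is divisible by $u^{\deg Q}$ and $Q\circ f=0$, then $f=0$.*

*Proof.* Extend $u$ to a basis of $V$. If $f\neq0$, let $u^af_a$ be its part of lowest degree in $u$. The coefficient of $u^{a-\deg Q}$ in $Q\circ f$ is a nonzero multiple of $f_a$. ∎

**Lemma 9.** *Let $q\in\mathfrak p_2$, $u\in\Sigma$ and $\eta=\partial_uq$. Suppose that $q^a\circ f=0$ and $u^cf\in W_j$. Then $\eta^{a'}\circ f\in W_{j-c}$ for some $a'$ depending only on $a$ and $c$.*

*Proof.* The operator $\eta$ commutes with $u$, since $\eta(u)=2q(u)=0$. Let $c=1$. By (1), for $1\le i\le a$,
$$i\,\eta^{a-i+1}q^{i-1}\circ f=\eta^{a-i}q^i\circ(uf)-u\,(\eta^{a-i}q^i\circ f).$$
Descending induction gives $\eta^{a-i}q^i\circ f\in W_{j-i-1}$ for $i=a,\dots,0$. The case $i=0$ is the claim.

For general $c$, apply this to $u^{c-1}f$, which is killed by $q^{a+c-1}$, and use induction on $c$. ∎

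### 5.2. Koszul cohomology

Let $U\subset V$ be a subspace and $M$ a graded $\operatorname{Sym}U$-module. Write $H^i(U;M)_d$ for the cohomology of the Koszul complex at $\operatorname{Hom}(\wedge^iU,M_d)$. Put $J=I/I^0$.

**Lemma 10.** *Let $v\otimes w\in\Sigma$ be generic, and put $U=X\otimes w$ and $U'=v\otimes Y$. For large $k$ the following hold.*

(a) *$H^i(U;J)_d=0$ for $i\le2$ and $d\le k+1$.*

(b) *$I_d\cap\bigl(I^0+F_1(U)+F_1(U')\bigr)=I^0_d$ for $d\le k+2$.*

(c) *For $j\le0$, the $\operatorname{Sym}U$-module $\bar B=S/(I^0+F_{j+1}(U))$ satisfies $H^i(U;\bar B)_d=0$ for $i\le1$ and $d\le k+j$.*

*Proof.* By genericity, $\mathbb P(U)$ and $\mathbb P(U')$ are disjoint from $Z$.

(a) Put $\mathcal M_j=\mathfrak b_j/\mathfrak a_j$. Then $J_{k+j}$ is dual to $(\mathcal M_j)_{k+j}$, and multiplication by $u$ is dual to $\partial_u$. So $H^i(U;J)_{k+j}$ is dual to the degree $k+j$ part of the middle homology of
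$$\wedge^{i+1}U\otimes\mathcal M_{j+1}\longrightarrow\wedge^iU\otimes\mathcal M_j\longrightarrow\wedge^{i-1}U\otimes\mathcal M_{j-1}. \tag{2}$$
This complex is independent of $k$, and $\mathcal M_j=0$ for $j\le-\kappa-2$. It therefore suffices to show that its homology is finite-dimensional for $i\le2$.

The maps in (2) are linear over $T'=\mathbb C[z_{ab}:b\ne1]$. Each $\mathcal M_j$ is a finite $T$-module supported on $Z$. Since $Z\cap\mathbb P(U)=\emptyset$, it is finite over $T'$. So it suffices to show that the homology vanishes after inverting any one variable $z_{ab}$ with $b\ne1$.

For the three indices $e\ne a$, consider the operators
$$\partial_e=\partial/\partial z_{e1},\qquad n_e=(z_{e1}z_{ab}-z_{eb}z_{a1})/z_{ab}$$
on $\mathcal M=\bigoplus_j\mathcal M_j[z_{ab}^{-1}]$. Here $\partial_e$ lowers $j$ by one. Multiplication by $n_e$ is regarded as raising $j$ by one, which is well defined because its numerator lies in $\mathfrak p$.

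We have $[\partial_e,n_{e'}]=\delta_{ee'}$, and the $\partial_e$ are locally nilpotent. Taylor expansion gives
$$\mathcal M=\mathbb C[n_e:e\ne a]\otimes\bigcap_{e\ne a}\ker\partial_e.$$
By the polynomial Poincaré lemma, the Koszul homology of these three $\partial_e$ vanishes in homological degrees at most two. The mapping cone sequence shows that this remains true after adding the fourth derivative. This proves (a).

(b) In degree $d=k+j$, the orthogonal complement of the left side is the degree $d$ part of
$$\mathfrak a_j+(\mathfrak b_j\cap\mathfrak i_U^2\cap\mathfrak i_{U'}^2).$$
The quotient of $\mathfrak b_j$ by this ideal is supported on $Z\cap(\mathbb P(U)\cup\mathbb P(U'))=\emptyset$. So it vanishes in large degrees. Only finitely many $j$ need to be considered.

(c) Write $Y=\mathbb Cw\oplus Y'$. The Cauchy formula gives
$$S=\bigoplus_\lambda\mathbb S_\lambda X\otimes\mathbb S_\lambda Y=\bigoplus_\mu(\operatorname{Sym}X\otimes\mathbb S_\mu X)\otimes\mathbb S_\mu Y',$$
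where $\operatorname{Sym}X$ is identified with $\operatorname{Sym}U$. The ideal $I^0$ is generated by $\operatorname{Sym}^kX\otimes\operatorname{Sym}^kY$. By [DEP, Theorem 4.1], it is the sum of the terms with $\lambda_1\ge k$ in the first decomposition. Hence
$$\bar B=\bigoplus_{|\mu|\ge j+2,\ \mu_1<k}M_\mu\otimes\mathbb S_\mu Y',$$
where $M_\mu$ is the quotient of the multiplicity-free representation $\operatorname{Sym}X\otimes\mathbb S_\mu X$ by its summands $\mathbb S_\lambda X$ with $\lambda_1\ge k$.

By [EFW, Theorem 3.2], for $1\le a\le4$ the $a$-th module in the minimal free resolution of $M_\mu$ is generated by the Schur module of shape
$$(k,\ \mu_1+1,\dots,\mu_{a-1}+1,\ \mu_{a+1},\dots,\mu_4).$$
In our grading it is generated in degree $k+|\mu|-\mu_a+a-1$.

Now $H^i(U;M)_d\cong\operatorname{Tor}_{4-i}(M,\mathbb C)_{d+4-i}$. So for $i\le1$, the group $H^i(U;M_\mu)_d$ can be nonzero only if
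$$d=k-1+|\mu|-\mu_{4-i}\ \ge\ k-1+\mu_1+\mu_2\ \ge\ k-1+\min(|\mu|,2)\ \ge\ k+j+1.\qquad∎$$

### 5.3. Proof of Theorem 7

Let $\varphi:I\to S/I$ be a homomorphism of degree $j\le0$.

**Step 1. After subtracting a derivation, $\varphi(I^0)=0$.**

Take a generic $\ell=v\otimes w$ and use the notation of Lemma 10. Put $\bar A=S/(I+F_{j+1}(U))$. By (b), the sequence $0\to J\to\bar B\to\bar A\to0$ is exact in degrees at most $k+2$. By (a) and (c),
$$H^0(U;\bar A)_d=H^1(U;\bar A)_d=0\qquad(d\le k+j).$$

Suppose that $d\le k+j$ and that a linear map $\psi:\operatorname{Sym}^aU\to\bar A_d$ satisfies $u\psi(u'h)=u'\psi(uh)$ for all $u,u'\in U$ and $h\in\operatorname{Sym}^{a-1}U$. The vanishing gives a unique $\psi':\operatorname{Sym}^{a-1}U\to\bar A_{d-1}$ with $\psi(uh)=u\psi'(h)$. The map $\psi'$ satisfies the same relations.

Apply this repeatedly to the map $\operatorname{Sym}^kU\to\bar A_{k+j}$ induced by $\varphi$. It shows that this map is multiplication by an element of $\bar A_j=0$. Thus $\varphi(\ell^k)$ has a representative in $F_{j+1}(U)$. By symmetry it has one in $F_{j+1}(U')$. By (b), these two representatives agree modulo $I^0$.

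Bigrade $S$ by the number of factors outside the first row and the number outside the first column. The ideal $I^0$ is bigraded, so the common class has only components of bidegree at most $(j+1,j+1)$. For $j\le-2$ the class is zero. For $j=-1$ it is a multiple of $\ell^{k-1}$. For $j=0$ it lies in the span of $\ell^{k-1}V$ and the monomials $\ell^{k-2}E_{a1}E_{1b}$ with $a,b\ne1$.

Differentiating $(v\otimes w)^k$ once in each factor gives
$$(k-1)\ell^{k-2}E_{a1}E_{1b}+\ell^{k-1}E_{ab}\in I^0.$$
So in all cases
$$\varphi(\ell^k)=k\,\ell^{k-1}\xi(\ell)\quad\text{with }\xi(\ell)\in S_{j+1}.$$

Let $k$ be large, and let $\ell$ now be any point of $\Sigma\setminus Z$. Then $\ell^{k-1}\notin I$, because $\mathfrak a_{-1}$ has no zero off $Z$. Also, for $\xi\in V$, we have $\ell^{k-1}\xi\in I$ exactly when $\xi\in V_\ell$, because $\mathfrak a_0$ defines the reduced variety $\Sigma$ off $Z$.

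Hence the spaces $\ell^{k-1}S_{j+1}\subset(S/I)_{k+j}$ form a subbundle over $\Sigma\setminus Z$. It follows that $\xi$ is a regular section there: of $\mathcal O_\Sigma(1)$ if $j=-1$, and of the normal bundle $\mathcal T_{\mathbb P^3}\boxtimes\mathcal T_{\mathbb P^3}$ if $j=0$. It extends across $Z$, which has codimension five.

The global sections of these two bundles come from $V^*$ and from $\mathfrak{gl}(X)\otimes\mathfrak{gl}(Y)=\mathfrak{gl}(V)$, respectively. Subtracting the corresponding derivation gives $\varphi(I^0)=0$, which we assume from now on.

**Step 2. Localization of the remaining values.**

Let $\ell$ be a point of $\mathcal P$ or a generic point of a line. Put $c=c(\ell)$, and let $f\in S_{k-c+j}$ represent $\varphi(\ell^{k-c})$. For every matrix unit $u$ in the first row or column we have $u^c\ell^{k-c}\in I^0$. Therefore
$$u^cf\in W_j. \tag{3}$$
If $j\le-\kappa-2$, this gives $f=0$. So we may assume that $j$ is bounded.

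Each $2\times2$ minor $q$ satisfies $\partial_uq=0$ for some such $u$. Then (3) gives $u^c(q^{\kappa+2}\circ f)=0$, so $q^{\kappa+2}\circ f=0$.

Every coordinate other than $z_{11}$ equals $\pm\partial_uq$ for some such $u$ and some minor $q$. Lemma 9 therefore gives $\mathfrak i_\ell^a\circ f\subset W_{j-c}$ for a bounded $a$. So $f$ is orthogonal to $\mathfrak i_\ell^a\mathfrak a_{j-c}$. By the Artin–Rees lemma, this ideal contains $\mathfrak i_\ell^{e+1}\cap\mathfrak a_{j-c}$ for a bounded $e$. Thus $f\in F_e(\ell)+W_{j-c}$. Changing the representative, we may assume
$$f\in F_e(\ell).$$

Choose a form $D$ of bounded degree with $D(\ell)\ne0$ that vanishes to order at least $\kappa+2$ along the lines not containing $\ell$ and at the points of $\mathcal P\setminus\{\ell\}$. It has two properties.

* If $i\le0$ and a form $G$ satisfies the vanishing conditions defining $\mathfrak a_i$ near $\ell$, then $DG\in\mathfrak a_i$.
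* If $G\in T$ and $h\in S$ are forms of bounded degree and $DG\circ(hf)=0$, then $G\circ(hf)=0$.

The second property follows from Lemma 8, since $G\circ(hf)$ is divisible by $\ell^{\deg D}$ for large $k$.

**Step 3. Generic points of lines.**

Let $\ell$ be generic on $L\in\mathcal L$, so that $c=1$. By symmetry, we may take $L=\langle E_{11},E_{21}\rangle$.

If $j<0$, then $E_{12}f\in W_{-1}$ by (3). Since $z_{12}$ vanishes on $L$, Step 2 gives $z_{12}\circ(E_{12}f)=0$. Lemma 8 gives $f=0$.

Let $j=0$. Let $\eta$ be a coordinate vanishing on $L$, $q$ a minor, and $u$ a matrix unit in the first row or column. The form $\eta q$ satisfies the conditions defining $\mathfrak a_0$ near $\ell$. So (3) and Step 2 give
$$\eta q\circ(uf)=0. \tag{4}$$

Fix $\eta$ and put $f'=\eta\circ f$. Then $q\circ(uf')=0$ for all the above $u$, except possibly the one dual to $\eta$. Each minor is independent of two entries of the first row, so $q\circ f'=0$. By (1), it follows that $(\partial_uq)\circ f'=0$ for all the remaining $u$.

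Each coordinate other than $z_{11}$ arises as $\pm\partial_uq$ for at least three different $u$. Hence $\mathfrak i_\ell\circ f'=0$. So $f$ is killed by $\mathfrak i_\ell\mathfrak i_L=\mathfrak i_\ell^2\cap\mathfrak i_L$, which means that $f\in\ell^{k-2}V+\operatorname{Sym}^{k-1}L$. The second summand lies in $I$. We may therefore take
$$f=(k-1)\,\ell^{k-2}\xi_L(\ell),\qquad \xi_L(\ell)\in V.$$

Apply (4) to this representative, with $u=E_{12}$ and $\eta=z_{12}$. It gives $dq_\ell(\xi_L(\ell))=0$ for every minor $q$. Thus $\xi_L(\ell)\in V_\ell$.

The powers $\ell^{k-1}$ of generic points span $\operatorname{Sym}^{k-1}L$. So $\varphi(\operatorname{Sym}^{k-1}L)$ is zero for $j<0$, and lies in the image of $F_1(L)$ for $j=0$.

**Step 4. Points of $\mathcal P$.**

Let $\ell=p\in\mathcal P$, so that $c\ge|\mathcal L|+1$. Take a line $L=\langle p,u\rangle$ of $\mathcal L$. The element $u^{c-1}f$ represents $\varphi(u^{c-1}p^{k-c})$, to which Step 3 applies.

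If $j<0$, then $u^{c-1}f\in W_{-2}$. Choose a linear form $\zeta$ with $\zeta(p)=0$ and $\zeta(u)\ne0$. Step 2 gives $\zeta^{c-1}\circ(u^{c-1}f)=0$, and Lemma 8 gives $f=0$. Thus $\varphi$ vanishes on all generators, which finishes the proof for $j<0$.

From now on $j=0$. Then $u^{c-1}f\in F_1(L)+W_{-1}$. Choose a product $Q$ of $c-2$ linear forms, each vanishing at $p$ but not at $u$, such that $Q$ vanishes on all other lines of $\mathcal L$ through $p$. This is possible because $c-2\ge|\mathcal L|-1$.

For linear forms $\eta,\eta'\in\mathfrak i_L$, we have $DQ\eta\eta'\in\mathfrak i_L^2\cap\mathfrak a_{-1}$. Step 2 gives
$$Q\circ\bigl(u^{c-1}(\eta\eta'\circ f)\bigr)=0.$$
By Lemma 8, $\eta\eta'\circ f=0$. Hence $f\in F_1(L)$ for every line $L\in\mathcal L$ through $p$.

Write $V=\mathbb Cp\oplus V'$ and $f=\sum_a p^{k-c-a}f_a$ with $f_a\in\operatorname{Sym}^aV'$. At least three lines pass through $p$. So for $a\ge2$, the form $f_a$ is divisible by the $(a-1)$-st powers of three pairwise nonproportional linear forms. Since $3(a-1)>a$, it vanishes. Therefore
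$$\varphi(p^{k-c})=(k-c)\,p^{k-c-1}\dot p\quad\text{for some }\dot p\in V.$$

**Step 5. The vectors $\dot p$ and $\xi_L$ deform the configuration.**

Let $\eta\in\mathfrak i_L$ be linear, and let $G$ be a form of degree $k-2$ with $\eta G\in\mathfrak a_{-1}$. For generic $\ell\in L$,
$$\eta G\circ\varphi(\ell^{k-1})=(k-1)!\;G(\ell)\,\eta(\xi_L(\ell)). \tag{5}$$
The left side is a polynomial in $\ell\in L$. For large $k$, we can choose $G$ to be nonzero at any given point of $L\setminus\mathcal P$. So $\xi_L$, taken modulo $L$, extends to a section of $\mathcal O_L(1)\otimes V/L$ that is regular outside $\mathcal P$.

Let $p\in L\cap\mathcal P$, and take $c,u,\zeta,Q,D$ as in Step 4. Choose $\delta\in\mathfrak{gl}(V)$ with $\delta p=\dot p$. Then $\varphi-\delta$ kills $p^{k-c}$. So for $\ell=p+\tau u$, the value $(\varphi-\delta)(\ell^{k-1})$ is a polynomial in $\tau$ divisible by $\tau^c$.

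Let $G$ be $DQ\zeta$ times a suitable power of a linear form that is nonzero at $p$. Then $\eta G\in\mathfrak a_{-1}$, and $G(p+\tau u)$ has order exactly $c-1$ in $\tau$. Formula (5), applied to $\varphi-\delta$, shows that $\eta(\xi_L(\ell)-\delta\ell)$ is regular and vanishes at $\tau=0$. Hence $\xi_L$ is regular at $p$, with value $\dot p$ modulo $L$.

Thus $\xi_L$ is a linear map $L\to V/L$. By continuity, $\xi_L(\ell)\in V_\ell/L$ for all nonzero $\ell\in L$. Lemma 6 gives an element of $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)$ inducing all the $\dot p$ and $\xi_L$. This derivation preserves $I^0$, so it agrees with $\varphi$ on all generators of $I$. ∎

## 6. Proof of Theorem A

Adding a variable that does not occur in $\Delta$ multiplies $H^\Delta$ by $\mathbb A^{|\Delta|}$. Placing it first in the order preserves strong stability. So we may assume $n=16$.

**The ideal.** Take a tuple $P\in\Omega$ of $\overline{\mathbb Q}$-points. Choose a configuration as in §4 with $P\subset\mathcal P$, large enough that every form of degree $r$ vanishing on $\mathcal P$ vanishes on $\Sigma$. Let $I$ be the ideal of Theorem 7, with $k$ so large that also $m=k-\kappa-1>r$. Then:

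* $I_d=0$ for $d<m$;
* $I_m$ is spanned by the $p^m$, $p\in P$;
* every form in $I_{m+1}^\perp$ vanishes on $\mathcal P$ and is singular on $P$.

Choose a general rational basis $x_0,\dots,x_{15}$ of $V$. It is admissible, it satisfies (G4), and $t_0$ has no zero on $\mathcal P$. The lexicographic initial ideal $\operatorname{in}(I)$ is the generic initial ideal, so it is strongly stable [Ei, §15.9].

**The standard set.** We claim that $x_a\Lambda_m\subset\operatorname{in}(I)$ for all $a$.

Suppose that $x^\alpha\in x_a\Lambda_m$ does not lie in $\operatorname{in}(I)$. On $I_{m+1}$, the coefficient of $x^\alpha$ is then a linear combination of the coefficients of larger monomials. So some $G\in I_{m+1}^\perp$ has smallest monomial $t^\alpha$. This form is divisible by $t_0^{\alpha_0}$. There are two cases.

* Suppose $t^\alpha$ has degree at most one in $t_3,\dots,t_{15}$. The form $G/t_0^{m+1-r}$ has degree $r$ and vanishes on $\mathcal P$. So $G\in\mathfrak p$, contradicting Lemma 2.
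* Otherwise $t^\alpha=t_0^{\alpha_0}t_1^it_at_b$ with $a,b\ge3$ and $i\le48$. The form $G'=G/t_0^{m-49}$ has degree $50$ and is singular on $P$. By (G3), $\partial G'/\partial t_b\in\mathfrak p$. Its smallest monomial has degree one in $t_3,\dots,t_{15}$, again contradicting Lemma 2.

This proves the claim. It follows that
$$I_\Delta:=\operatorname{span}(\Lambda_m)\ \oplus\ \bigoplus_{d>m}\operatorname{in}(I)_d$$
is a strongly stable monomial ideal of finite colength. Let $\Delta$ be its standard set. It is a basis of $S/I$ in degree $m$ by (G4). In every other degree it is a basis because $I_\Delta$ agrees there with $\operatorname{in}(I)$. Thus $[I]\in H^\Delta$.

**The orbit is closed.** Let $[I']\in H^\Delta$ lie in the closure of $\mathrm{GL}_{16}\cdot[I]$. By curve selection, there is $g\in\mathrm{GL}_{16}(K)$ such that $gI$ extends to an $\mathcal O$-point of $H^\Delta$ with special fibre $I'$.

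The degree $m$ part of $gI$ then satisfies the hypothesis of Proposition 4. After rescaling, $g\in\mathrm{GL}_{16}(\mathcal O)$, and so $I'=g(0)I$.

Proposition 1 now applies. The connected component $\mathcal C$ of $[I]$ consists of nonsmoothable schemes supported at one point. All its homogeneous ideals lie in the orbit of $I$.

**Many components.** For $(p_1,\dots,p_r)\in\Sigma^r$, project $p_{15},\dots,p_{18}$ from the span of $p_1,\dots,p_{14}$ to $\mathbb P^1$, and take their cross-ratio $\iota$. This is a nonconstant rational function on $\Sigma^r$. It is defined over $\mathbb Q$ and invariant under projective equivalence.

The $\overline{\mathbb Q}$-points at which the value of $\iota$ has degree at least $N\cdot r!$ over $\mathbb Q$ are Zariski dense. Choose $P\in\Omega$ among them. A projective equivalence class of unordered $r$-element sets accounts for at most $r!$ values of $\iota$. So the conjugates $\sigma P$, $\sigma\in\operatorname{Aut}(\mathbb C)$, fall into at least $N$ such classes.

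The group $\operatorname{Aut}(\mathbb C)$ permutes the connected components of $H^\Delta$. If $\sigma\mathcal C=\sigma'\mathcal C$, then $\sigma I$ and $\sigma'I$ lie in one $\mathrm{GL}_{16}$-orbit. Since $P$ is the common zero set of $I_m^\perp$, the sets $\sigma P$ and $\sigma'P$ are then projectively equivalent. Hence there are at least $N$ distinct components $\sigma\mathcal C$. This proves part (1).

**Other base rings.** Over $\mathbb Q$, the connected component of the rational point $[I_\Delta]$ is geometrically connected. By part (1), it is not all of $H^\Delta_{\mathbb Q}$. The resulting decomposition into two open and closed subschemes spreads out over some $\mathbb Z[1/N_0]$. By Chevalley's theorem we may enlarge $N_0$ so that both pieces surject onto the base. This proves part (2).

Likewise, a decomposition into $N$ nonempty open and closed subschemes is defined over some number field. After enlarging $N_0$, it spreads out over the ring of integers with $N_0$ inverted, with every piece surjecting onto the base. That ring maps to every algebraically closed field in which $N_0\ne0$. This proves part (3). ∎
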